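# Generic Trapped Mixture of Bosons beyond the Solvable Model: Many-Body and Mean-Field Properties at the Infinite-Particle Limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** A harmonically trapped mixture of any number of bosonic species, with arbitrary masses and general pair interactions, is considered. The position, momentum and angular-momentum variances of each species, and the overlap of the exact and Gross-Pitaevskii wavefunctions, are known for harmonic interactions [arXiv:1708.00687]. Here this restriction is removed. For every particle number $N$, the harmonic-interaction expressions for the uncertainty product and the angular-momentum variance are shown to be universal lower bounds, attained only for harmonic inter-species forces. For smooth long-range interactions of positive type, the infinite-particle limits of all these quantities are obtained exactly. In the dilute limit, where the scattering lengths are of order $1/N$, the picture given by the solvable model fails: the angular-momentum variance of a species, which in the model is independent of $N$, grows at least linearly with $N$. The coefficient is explicit and is attained for equal masses and interactions.

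## 1. Introduction

When the number of trapped bosons tends to infinity at fixed interaction parameter, Gross-Pitaevskii (GP) theory gives the exact energy and density per particle, and the gas is fully condensed [1,2]. Correlations nevertheless survive. They show up in variances of many-particle operators [3] and in the overlap of the exact and GP wavefunctions [4,5].

For mixtures, explicit knowledge of these quantities comes from the harmonic-interaction model [6]. Klaiman, Streltsov and Alon [7] computed them for two species. They found an uncertainty product above the minimum, an angular-momentum variance of each species that does not depend on $N$, and an overlap below one. The model has since been solved for driven mixtures [8] and for more species [9]. For general potentials, Michelangeli, Nam and Olgiati [10] treated two miscible species of equal mass. They proved condensation in the dilute limit and a Bogoliubov approximation in norm for long-range interactions. Such statements do not control variances of unbounded operators, and the central limit theorem for a single dilute species [11] likewise concerns bounded observables.

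Our purpose is to determine which findings of [7] hold for general interactions. There are three main results.

* At every $N$, the solvable model is the extremal case of two universal inequalities, Eq. (4).
* In the limit used in [7], the variances and the overlap are given by Eqs. (9)–(11) for all smooth, rapidly decreasing interactions of positive type.
* In the dilute limit, which is the one relevant to cold atoms, the angular-momentum variance of a species is at least of order $N$, Eq. (15). This holds for any masses, any number of species and any strength of repulsion, whether or not the mixture is miscible.

## 2. A generic trapped mixture and its relation to the harmonic-interaction model

Let there be two or more species, species $\alpha$ having $N_\alpha=n_\alpha N$ bosons of mass $m_\alpha$. The Hamiltonian is ($\hbar=1$)

$$
H=\sum_{i=1}^N\Big(\frac{\mathbf p_i^2}{2m_i}+\frac12m_i\omega^2\mathbf x_i^2\Big)+\sum_{i<j}V_{ij}(\mathbf x_i-\mathbf x_j), \tag{1}
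$$

where $m_i=m_\alpha$ and $V_{ij}=V_{\alpha\beta}=V_{\beta\alpha}$ for $i\in\alpha$, $j\in\beta$. The $V_{\alpha\beta}$ are radial and smooth, with polynomially bounded derivatives, and the total potential grows at least quadratically. The ground state $\Psi$, of energy $E$, is then unique even if Bose symmetry is not imposed. It is positive, rapidly decreasing with all its derivatives, and invariant under rotations and inversion. Variances $\Delta^2$ refer to one Cartesian component, say $z$.

Fix a species $\alpha$, with center of mass $\mathbf X_\alpha$, momentum $\mathbf P_\alpha$ and angular momentum $\mathbf L_\alpha$. Let $M$ be the total mass, $w=m_\alpha N_\alpha/M$ and $\mu=w(1-w)M$. Denote by $\mathbf R,\mathbf P$ the center of mass and momentum of the mixture. Let $\mathbf r$ be $\mathbf X_\alpha$ minus the center of mass of all other particles, and $\mathbf p$ its conjugate momentum. Then

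$$
\mathbf X_\alpha=\mathbf R+(1-w)\mathbf r,\qquad \mathbf P_\alpha=w\mathbf P+\mathbf p,\qquad \Psi=\chi(\mathbf R)\Psi',\quad \chi\propto e^{-M\omega\mathbf R^2/2}, \tag{2}
$$

with $\Psi'$ independent of $\mathbf R$. For the whole mixture, $\Delta^2_R=1/(2M\omega)$ and $\Delta^2_P=M\omega/2$, as in the solvable model. For the species, put $\xi=2\mu\omega\Delta_r^2$ and $\eta=2\Delta_p^2/(\mu\omega)$. Then

$$
\Delta^2_{X_\alpha}=\frac{w+(1-w)\xi}{2m_\alpha N_\alpha\omega},\qquad
\Delta^2_{P_\alpha}=\frac{m_\alpha N_\alpha\omega}{2}\,[w+(1-w)\eta],\qquad \xi\eta\ge1. \tag{3}
$$

The position variance alone therefore fixes $\xi$. Our first result is

$$
\boxed{\;\Delta^2_{X_\alpha}\Delta^2_{P_\alpha}\ge\frac14\Big[1+w(1-w)\frac{(\xi-1)^2}{\xi}\Big],\qquad
\Delta^2_{L_\alpha}\ge\frac{w(1-w)}2\,\frac{(\xi-1)^2}{\xi},\qquad\forall N.\;} \tag{4}
$$

*Equality holds in either relation if and only if $V_{\alpha\beta}(\mathbf x)=\lambda m_\beta\mathbf x^2+\mathrm{const}$ for all $\beta\neq\alpha$, with a common $\lambda$. All other interactions are arbitrary.* With $\xi=\omega/\Omega_{12}$, where $\Omega_{12}$ is the frequency of the inter-species relative motion, the right-hand sides are the expressions of [7].

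The first inequality follows from (3) and $\eta\ge1/\xi$. For the second, write $\mathbf L_\alpha=\mathbf L^{\rm int}_\alpha+\mathbf X_\alpha\times\mathbf P_\alpha$, where $\mathbf L^{\rm int}_\alpha$ acts on the internal coordinates of the species. Since $\mathbf P\chi=iM\omega\mathbf R\chi$,

$$
\mathbf L_\alpha\Psi=\chi\,[\mathbf L_\alpha^{\rm int}+(1-w)\,\mathbf r\times\mathbf p]\Psi'+\chi\,\mathbf R\times(\mathbf p-i\mu\omega\mathbf r)\Psi'. \tag{5}
$$

The two terms have opposite parity in $\mathbf R$ and are orthogonal. Keeping only the second gives

$$
\Delta^2_{L_\alpha}\ge2\Delta_R^2\big(\Delta_p^2+\mu^2\omega^2\Delta_r^2-\mu\omega\big)=\frac{w(1-w)}2(\xi+\eta-2), \tag{6}
$$

and $\eta\ge1/\xi$ completes the derivation.

Equality in either part of (4) requires $\xi\eta=1$. Then $\Psi$ is $e^{-\mu\Omega\mathbf r^2/2}$, with $\Omega=\omega/\xi$, times a function of the other Jacobi coordinates. Dividing the Schrödinger equation by $\Psi$ and differentiating in $\mathbf r$ yields

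$$
\sum_{i\in\alpha,\,j\notin\alpha}\nabla V_{ij}(\mathbf x_i-\mathbf x_j)=\mu(\Omega^2-\omega^2)\mathbf r .
$$

Place all bosons of species $\beta$ at $-\mathbf x$ and all others at the origin. This gives $\nabla V_{\alpha\beta}(\mathbf x)=2\lambda m_\beta\mathbf x$, with $\lambda$ independent of $\beta$.

Conversely, for such potentials $H$ separates into oscillators in $\mathbf R$ and $\mathbf r$ and two rotationally invariant internal Hamiltonians, one for species $\alpha$ and one for the rest. Hence $\xi\eta=1$ and the first term of (5) vanishes.

For two species, (3) also gives

$$
\Delta^2_{X_1}\Delta^2_{P_1}-\Delta^2_{X_2}\Delta^2_{P_2}=\frac{m_2N_2-m_1N_1}{4M}(\xi\eta-1).
$$

The two uncertainty products, which coincide in [7], are thus equal only if $m_1N_1=m_2N_2$ or $V_{12}$ is harmonic.

## 3. Properties at the infinite-particle limit

We let $N\to\infty$ at fixed $n_\alpha$. The interaction parameters can be held fixed in two ways. In the *long-range limit*, which is the scaling of [7], $V_{\alpha\beta}=v_{\alpha\beta}/N$. In the *dilute limit* of [1,2], $V_{\alpha\beta}(\mathbf x)=N^2v_{\alpha\beta}(N\mathbf x)$.

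In both cases the mean-field wavefunction $\Phi^{GP}$ is the product of normalized orbitals $\phi_\alpha$, with densities $\rho_\alpha=|\phi_\alpha|^2$, that minimize

$$
\mathcal E[\phi]=\sum_\alpha n_\alpha\Big\langle\phi_\alpha\Big|\frac{\mathbf p^2}{2m_\alpha}+\frac12m_\alpha\omega^2\mathbf x^2\Big|\phi_\alpha\Big\rangle+\frac12\sum_{\alpha,\beta}n_\alpha n_\beta\int\rho_\alpha\,(v_{\alpha\beta}*\rho_\beta). \tag{7}
$$

In the dilute limit, $v_{\alpha\beta}$ is replaced here by $g_{\alpha\beta}\delta(\mathbf x)$, with $g_{\alpha\beta}$ given in (12). If the interaction term is a non-negative quadratic form of the densities, convexity shows that the minimizer is unique up to phases, positive and radial [1,10].

We begin with the long-range limit. Let the $v_{\alpha\beta}$ be radial Schwartz functions whose Fourier transforms form a positive semidefinite matrix at every $\mathbf k$. Inter-species attraction is allowed. On $\mathcal H_\perp=\bigoplus_\alpha\{\phi_\alpha\}^\perp$ define $h=\bigoplus_\alpha h_\alpha$, $K$ and $G$ by

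$$
\begin{gathered}
h_\alpha=\frac{\mathbf p^2}{2m_\alpha}+\frac12m_\alpha\omega^2\mathbf x^2+\sum_\beta n_\beta v_{\alpha\beta}*\rho_\beta-\mu_\alpha,\qquad h_\alpha\phi_\alpha=0,\\
K_{\alpha\beta}(\mathbf x,\mathbf y)=\sqrt{n_\alpha n_\beta}\,\phi_\alpha(\mathbf x)v_{\alpha\beta}(\mathbf x-\mathbf y)\phi_\beta(\mathbf y),\\
G=h^{-1/2}\big[h^{1/2}(h+2K)h^{1/2}\big]^{1/2}h^{-1/2},
\end{gathered}\tag{8}
$$

where $K$ is projected onto $\mathcal H_\perp$. These are the operators of Bogoliubov theory [10,12], and they involve only the mean-field solution. Let $G_\ell$ be the radial part of $G$ in partial wave $\ell$, and $\Pi_\alpha$ the projector onto species $\alpha$. Appendix A proves that

$$
\lim_{N\to\infty} N_\alpha\Delta^2_{X_\alpha}=\langle z\phi_\alpha|G^{-1}|z\phi_\alpha\rangle,\qquad
\lim_{N\to\infty}\frac{\Delta^2_{P_\alpha}}{N_\alpha}=\langle\partial_z\phi_\alpha|G|\partial_z\phi_\alpha\rangle, \tag{9}
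$$

$$
\lim_{N\to\infty}\Delta^2_{L_\alpha}=\sum_{\ell\ge1}\frac{\ell(\ell+1)(2\ell+1)}{24}\,\big\|G_\ell^{-1/2}[\Pi_\alpha,G_\ell]\,G_\ell^{-1/2}\big\|_{\rm HS}^2<\infty, \tag{10}
$$

$$
\lim_{N\to\infty}\langle\Phi^{GP}|\Psi\rangle=\Big[\det\frac{2G^{1/2}}{1+G}\Big]^{1/2}>0, \tag{11}
$$

where HS denotes the Hilbert-Schmidt norm. The mean-field values correspond to $G=1$. Since $K\ge0$ and the square root is operator monotone, $G\ge1$. Correlations can therefore only lower the position variance and raise the momentum variance.

The sum (10) is positive whenever the species interacts with another one. Indeed, if it vanishes, $\Pi_\alpha$ commutes with $2K=GhG-h$ in every partial wave $\ell\ge1$. For $\beta\ne\alpha$, $v_{\alpha\beta}(\mathbf x-\mathbf y)$ is then independent of the angle between $\mathbf x$ and $\mathbf y$, and so it is zero.

Harmonic potentials are unbounded and lie outside these hypotheses, but the formulas contain the known results. For two species, $K$ then acts only on the functions $\mathbf x\phi_\alpha$. On these, $h=\mathrm{diag}(\Omega_1^{GP},\Omega_2^{GP})$ consists of the mean-field frequencies and $G=h^{-1/2}\Sigma h^{-1/2}$. The $2\times2$ matrix $\Sigma$ has eigenvalue $\omega$ on $(\sqrt w,\sqrt{1-w})$ and $\Omega_{12}$ on the orthogonal vector. Equations (10) and (11) become

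$$
\frac{\Sigma_{12}^2}{2\det\Sigma}=\frac{w(1-w)(\Omega_{12}-\omega)^2}{2\omega\Omega_{12}}\qquad\text{and}\qquad
\frac{8(\Omega_1^{GP}\Omega_2^{GP}\Omega_{12}\,\omega)^{3/4}}{[\det(h+\Sigma)]^{3/2}} .
$$

These are the variance of [7] and the limit of its finite-$N$ overlap. In the long-range limit, then, the solvable model is a reliable guide.

We turn to the dilute limit. Let the $v_{\alpha\beta}\ge0$ be radial, smooth and compactly supported, with no further condition. Let $m_{\alpha\beta}=m_\alpha m_\beta/(m_\alpha+m_\beta)$, and let $0<f_{\alpha\beta}\le1$ solve the scattering equation $-\nabla^2f/(2m_{\alpha\beta})+v_{\alpha\beta}f=0$, with $f=1-a_{\alpha\beta}/|\mathbf x|$ at large distances. Define

$$
\tau_{\alpha\beta}=\int|\nabla f_{\alpha\beta}|^2,\qquad
g_{\alpha\beta}=\frac{\tau_{\alpha\beta}}{2m_{\alpha\beta}}+\int v_{\alpha\beta}f_{\alpha\beta}^2=\frac{2\pi a_{\alpha\beta}}{m_{\alpha\beta}}. \tag{12}
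$$

Thus $\tau_{\alpha\beta}$ measures the kinetic part of the scattering energy. Its contribution to the kinetic energy of a single species is known from [2,13]. Appendix B proves Eqs. (13)–(16). The first is

$$
\lim_{N\to\infty}E/N=\min\mathcal E, \tag{13}
$$

which, for the harmonic trap, extends the energy asymptotics of [10] to arbitrary masses and numbers of species. For the variances we find

$$
\liminf_{N\to\infty}\Delta^2_{X_\alpha}\Delta^2_{P_\alpha}\ge\frac14+\frac{1}{6\bar m\omega}\min_\phi\sum_{\beta\ne\alpha}n_\alpha n_\beta\tau_{\alpha\beta}\int\rho_\alpha\rho_\beta, \tag{14}
$$

$$
\boxed{\;\liminf_{N\to\infty}\frac{\Delta^2_{L_\alpha}}N\ge\frac29\min_\phi\sum_{\beta\ne\alpha}n_\alpha n_\beta\tau_{\alpha\beta}\int\mathbf x^2\rho_\alpha\rho_\beta .\;} \tag{15}
$$

Here $\bar m=M/N$, and $\phi$ runs over the minimizers of $\mathcal E$. The minimizers vanish nowhere and form a compact set in $L^2$. By Fatou's lemma, both minima are therefore attained, and they are strictly positive as soon as $v_{\alpha\beta}\neq0$ for one $\beta\ne\alpha$.

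If the minimizer is unique up to phases, for instance if the matrix $(g_{\alpha\beta})$ is positive semidefinite, the angular momentum $\mathbf l$ of a single boson of species $\alpha$ obeys

$$
\lim_{N\to\infty}\Delta^2_{l}=\frac29\sum_\beta n_\beta\tau_{\alpha\beta}\int\mathbf x^2\rho_\alpha\rho_\beta . \tag{16}
$$

In the solvable model the left-hand sides of (15) and (16) are zero [7,8], and they are zero for a mean-field state of radial orbitals. The difference has a simple interpretation. With probability of order $1/N$, some pair of unlike bosons is within a distance $1/N$. The two then carry opposite momenta of order $N$, which contributes order $N$ to the variance.

The constant in (15) cannot be improved. Take all masses equal to $m$ and all $v_{\alpha\beta}$ equal, with arbitrary $n_\alpha$. Then $\Psi$ is symmetric in all $N$ particles, and all orbitals equal the single-species GP orbital $\phi$, with density $\rho$. For a one-particle operator $o$ of zero mean, eliminating $\langle o_1o_2\rangle$ between the variances of $O_\alpha=\sum_{i\in\alpha}o_i$ and $O=\sum_io_i$ gives

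$$
\Delta^2_{O_\alpha}=\frac{N_\alpha(N-N_\alpha)}{N-1}\langle o_1^2\rangle+\frac{N_\alpha(N_\alpha-1)}{N(N-1)}\Delta_O^2 .
$$

We insert $\mathbf L\Psi=0$, Eq. (2), and the one-particle limits (16) and (B8). The result is

$$
\begin{aligned}
\lim N_\alpha\Delta^2_{X_\alpha}&=\frac{n_\alpha}{2m\omega}+\frac{1-n_\alpha}3\int\mathbf x^2\rho,\\
\lim\frac{\Delta^2_{P_\alpha}}{N_\alpha}&=\frac{n_\alpha m\omega}2+\frac{1-n_\alpha}3\int\big(|\nabla\phi|^2+\tau\rho^2\big),\\
\lim\frac{\Delta^2_{L_\alpha}}N&=\frac29\,n_\alpha(1-n_\alpha)\,\tau\int\mathbf x^2\rho^2 .
\end{aligned}\tag{17}
$$

The last line is (15) with equality.

Finally we bound the overlap by an argument that uses only (2), and so applies in the dilute limit too. Suppose the orbitals are real and radial. Let $\xi_0=2M\omega\Delta^2_{R,GP}$ and $\eta_0=2\Delta^2_{P,GP}/(M\omega)$ be the ratios of the mean-field to the exact variances of the whole mixture. They do not depend on $N$. By (2), the squared overlap is at most the expectation in $\Phi^{GP}$ of the center-of-mass projector

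$$
|\chi\rangle\langle\chi|=\int\frac{d\mathbf s\,d\mathbf t}{(2\pi)^3}\,e^{-(\mathbf s^2+\mathbf t^2)/4}\,e^{i(\sqrt{M\omega}\,\mathbf s\cdot\mathbf R+\mathbf t\cdot\mathbf P/\sqrt{M\omega})}.
$$

The expectation of the last factor is a product of $N$ one-particle characteristic functions with arguments of order $N^{-1/2}$. The means and the symmetrized position–momentum covariances vanish. Expanding to second order, as in the quantum central limit theorem [14], the product tends to $e^{-(\xi_0\mathbf s^2+\eta_0\mathbf t^2)/4}$. Dominated convergence gives

$$
\limsup_{N\to\infty}\,\langle\Phi^{GP}|\Psi\rangle\le\Big[\frac4{(1+\xi_0)(1+\eta_0)}\Big]^{3/4}. \tag{18}
$$

Since $\xi_0\eta_0\ge1$, the bound is below one unless $\xi_0=\eta_0=1$, which requires every orbital to be the bare oscillator ground state. The solvable model attains the bound when $\Omega_1^{GP}=\Omega_2^{GP}=\Omega_{12}$.

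## 4. Summary

We have compared many-body and mean-field properties of a trapped bosonic mixture without assuming harmonic interactions. At a given position variance, the solvable model has the smallest possible uncertainty product and angular-momentum variance, and this property characterizes harmonic inter-species forces. In the long-range limit, its results are the $\ell=1$ part of general formulas built from one operator $G$.

In the dilute limit, the uncertainty product of a species again stays above its minimum, and the overlap with a radial GP state stays below one. The angular momentum behaves differently. Short-range correlations make its variance grow at least linearly with $N$, and each boson keeps a finite variance even when its species is fully condensed.

For unequal masses or interactions, (14) and (15) are lower bounds only, and we have not proved a matching upper bound. It would be of interest to decide whether (15) is an equality for every miscible mixture, and to extend the analysis to anisotropic traps and to dynamics.

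## Appendix A. The long-range limit

The route to the Bogoliubov ground state follows [10,12,15]. The additional point is convergence in a norm strong enough for the three unbounded observables. In both appendices, $C$ and $c$ are positive constants independent of $N$.

Write $v_{\alpha\beta}(\mathbf x)=\int\hat v_{\alpha\beta}(\mathbf k)e^{i\mathbf k\cdot\mathbf x}d\mathbf k$ and $d_\alpha(\mathbf k)=N^{-1/2}\sum_{i\in\alpha}\big(e^{i\mathbf k\cdot\mathbf x_i}-\int\rho_\alpha e^{i\mathbf k\cdot\mathbf x}\big)$. Completing the square gives

$$
H=\mathrm{const}+H_0+\mathcal W_N,\qquad H_0=\sum_ih_i,\qquad \mathcal W_N=\frac12\sum_{\alpha,\beta}\int\hat v_{\alpha\beta}\,d_\alpha^\dagger d_\beta\,d\mathbf k\ge0. \tag{A1}
$$

Apply to each species the excitation map of [15], which records only the $\mathcal N_\alpha$ particles outside $\phi_\alpha$. It identifies the Hilbert space with the part $\mathcal N_\alpha\le N_\alpha$ of the Fock space over $\mathcal H_\perp$. It sends $\Phi^{GP}$ to the vacuum and $H_0$ to the second quantization $d\Gamma(h)$. For a one-particle operator $o$ with zero mean in $\phi_\alpha$, it gives

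$$
\frac{1}{\sqrt{N_\alpha}}\sum_{i\in\alpha}o_i\mapsto a^\dagger(o\phi_\alpha)\sqrt{1-\tfrac{\mathcal N_\alpha}{N_\alpha}}+\sqrt{1-\tfrac{\mathcal N_\alpha}{N_\alpha}}\,a(o^\dagger\phi_\alpha)+\frac{d\Gamma(o_\perp)}{\sqrt{N_\alpha}}, \tag{A2}
$$

where $o_\perp$ is $o$ projected onto $\{\phi_\alpha\}^\perp$.

Let $\mathcal N=\sum_\alpha\mathcal N_\alpha$, and extend $d_\alpha$ by zero to the whole Fock space. By (A2), $d_\alpha(\mathbf k)$ changes $\mathcal N$ by at most one, and $\|d_\alpha(\mathbf k)(\mathcal N+1)^{-1/2}\|\le C$ uniformly in $\mathbf k$. Hence $\mathcal W_N(\mathcal N+1)^{-1}$ is uniformly bounded. It converges in each sector of fixed $\mathcal N$, and therefore strongly, to $\mathcal W(\mathcal N+1)^{-1}$. Here $\mathcal W=\langle q,Kq\rangle$ and $q=(a+a^\dagger)/\sqrt2$.

We use the following known diagonalization [12,16]. If $h\ge c$ and $K\ge0$ are real and $K$ is trace class, then $d\Gamma(h)+\langle q,Kq\rangle$ has a unique ground state $\Psi_\infty$. It is the Gaussian state $\propto e^{-\langle q,Gq\rangle/2}$, in which $q$ and its conjugate momentum have covariances $G^{-1}/2$ and $G/2$. Moreover, $G$ and $G^{-1}$ are bounded and $G-1$ is Hilbert-Schmidt. The operators (8) satisfy these hypotheses.

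Let $e_N\ge0$ and $e_\infty$ be the ground-state energies of $H_0+\mathcal W_N$ and $H_0+\mathcal W$. Truncations of $\Psi_\infty$ in $\mathcal N$, used as trial states, give $\limsup e_N\le e_\infty$. Thus $\langle H_0\rangle\le C$. Since $H_0\ge c\mathcal N$, the eigenvalue equation gives

$$
c\langle\mathcal N^3\rangle\le\langle\mathcal N(H_0+\mathcal W_N)\mathcal N\rangle=e_N\langle\mathcal N^2\rangle+\tfrac12\langle[\mathcal N,[\mathcal W_N,\mathcal N]]\rangle\le C\langle(\mathcal N+1)^2\rangle ,
$$

where we used that $\mathcal W_N$ changes $\mathcal N$ by at most two. Therefore $\langle\mathcal N^3\rangle\le C$.

As $H_0$ has compact resolvent, every subsequence has a further one along which $\Psi$ and $e_N$ converge. By the third-moment bound, $(\mathcal N+1)\Psi$ converges too, and hence so does $H_0\Psi=(e_N-\mathcal W_N)\Psi$. The limit of $\Psi$ is an eigenvector of $H_0+\mathcal W$ with eigenvalue at most $e_\infty$, so it is $\Psi_\infty$. Its phase is fixed by the positive overlap with the vacuum. Consequently

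$$
\|(H_0+1)(\Psi-\Psi_\infty)\|\to0 . \tag{A3}
$$

For $o=z$ or $p_z$ we have $o_\perp^2\le Ch$, so $\|d\Gamma(o_\perp)\Psi\|^2\le C\langle\mathcal NH_0\rangle\le C$. The last term of (A2) therefore drops out in the limit, and the covariances of $\Psi_\infty$ give (9).

The operator $l_z$ annihilates $\phi_\alpha$, commutes with $h_\alpha$, and obeys $\pm l_z\le Ch_\alpha$. Hence $L_\alpha^2\le CH_0^2$, and by (A3) $\Delta^2_{L_\alpha}$ tends to the finite variance in $\Psi_\infty$. This state factorizes over $\ell$, so the partial-wave variances add. With $\varphi$ the azimuthal angle, the contribution of partial wave $\ell$ to $L_\alpha\Psi_\infty$ is

$$
\tfrac i2\langle q,Bq\rangle\Psi_\infty,\qquad B=[\Pi_\alpha,G_\ell]\otimes\partial_\varphi .
$$

Its mean is zero, and by Wick's theorem its variance is $\frac18\|G^{-1/2}BG^{-1/2}\|^2_{\rm HS}$. Since $\sum_{|m|\le\ell}m^2=\ell(\ell+1)(2\ell+1)/3$, this is (10).

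Lastly, each eigenvalue $\gamma$ of $G$ contributes the Gaussian overlap $[2\sqrt\gamma/(1+\gamma)]^{1/2}$ with the vacuum. The product converges to a positive number because $G-1$ is Hilbert-Schmidt. This proves (11).

## Appendix B. The dilute limit

The plan is to find the exact pair density at distances of order $1/N$, and then to bound the variances from below with pair test functions. Steps 1 and 3 build on the Schrödinger inequalities for densities of [17]. The use of the de Finetti theorem follows [10,18].

**Step 1: pointwise bounds.** Tag $k$ particles, with coordinates $Y$, and regard $\psi(Y)=\Psi(Y,\cdot)$ as a vector in the Hilbert space of the others. Let $T$, $U$ and $V$ be the kinetic, trap and mutual interaction energies of the tagged particles, and $W$ their interaction with the rest. Let $A\ge0$ be the Hamiltonian of the rest minus its ground-state energy $E'$. Then

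$$
(T+U+V+W+A)\psi=\epsilon\psi,\qquad 0\le\epsilon=E-E'\le Ck. \tag{B1}
$$

The bound on $\epsilon$ follows by multiplying the ground state of the rest by $k$ Gaussians, because $\int V_{\alpha\beta}\le C/N$.

Dropping $V+W\ge0$ increases the heat kernel, so $\Psi\le e^\epsilon e^{-(T+U)}e^{-A}\Psi$ pointwise. We take the norm over the untagged variables and use the Schwarz inequality and Mehler's formula. The $k$-particle probability density then obeys

$$
\rho^{(k)}(Y)=\|\psi(Y)\|^2\le e^{2\epsilon}\,e^{-2(T+U)}(Y,Y)\le C^ke^{-c|Y|^2}. \tag{B2}
$$

In mass-weighted coordinates, where $T=-\nabla^2/2$, Eq. (B1) also implies

$$
T\rho^{(k)}+\sigma\le2\epsilon\rho^{(k)},\qquad \sigma(Y)=\|\nabla\psi\|^2+2\langle\psi,A\psi\rangle. \tag{B3}
$$

**Step 2: limiting states.** Since $E\le CN$, the reduced density matrices are precompact in trace norm. Any subsequence has a further one along which they all converge, and we work along it.

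Group the particles into sets containing one boson of each species. The quantum de Finetti theorem [19] states that a consistent family of normalized bosonic density matrices has the form $\int|u^{\otimes k}\rangle\langle u^{\otimes k}|\,d\mathbb P(u)$, with $\mathbb P$ a probability measure on unit vectors. We apply it to the limiting states of $k$ groups.

Exchanging the $\alpha$-bosons of two groups has expectation one. This expectation is the $\mathbb P$-average of the purity of the $\alpha$-marginal of $u$. Hence $u=\bigotimes_\alpha\phi_\alpha$ almost surely. Letting $k\to\infty$ in (B2) shows that $\rho_\alpha=|\phi_\alpha|^2\le C$ almost surely. Put

$$
\varrho_{\alpha\beta}(\mathbf x)=\int\rho_\alpha(\mathbf x)\rho_\beta(\mathbf x)\,d\mathbb P .
$$

**Step 3: two bosons at short distance.** Tag two bosons, of species $\alpha$ and $\beta$ (possibly equal), and write $f=f_{\alpha\beta}$. Fix $Y_0=(\mathbf x,\mathbf x)$ and an integer $J$.

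The operator $(T+1)^{-1}$ on $\mathbb R^6$ has a positive integrable kernel that is at least $c|Y|^{-4}$ for $|Y|\le1$. Applying it to (B3) and using (B2) gives

$$
\int_{|Y-Y_0|\le1}\sigma(Y)\,|Y-Y_0|^{-4}\,dY\le C .
$$

Let an overbar denote the average over the ball of radius $b$ about $Y_0$. The last bound implies that the sum of $b^2\overline\sigma$ over all dyadic radii $b\le1$ is at most $C$. So one of the radii $b=2^{-J-1},\dots,2^{-2J}$, possibly depending on $N$, has $b^2\overline\sigma\le C/J$. For this radius set $\Theta=\overline\psi$. Then

$$
\overline{\|\psi-\Theta\|^2}\le\frac CJ,\qquad b^2\langle\Theta,A\Theta\rangle\le\frac CJ,\qquad\sup_Y\langle\Theta,W(Y)\Theta\rangle\le C. \tag{B4}
$$

The first bound is Poincaré's inequality and the second is convexity. The third follows from convexity, (B2) for $k=3$, and $N\int V_{\alpha\beta}\le C$.

For $Y=(\mathbf x_1,\mathbf x_2)$, let $\zeta(Y)=f(N(\mathbf x_1-\mathbf x_2))\Theta$, which satisfies $(T+V)\zeta=0$. Put $\delta=\|\psi-\zeta\|^2$. For any operator $B\ge0$, completing the square gives $-\langle\psi-\zeta,B\psi\rangle\le\frac14\langle\zeta,B\zeta\rangle$. With $B=W+A$, Eqs. (B1), (B2) and (B4) yield

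$$
T\delta\le2\langle\psi-\zeta,(\epsilon-U)\psi\rangle+\tfrac12\langle\zeta,(W+A)\zeta\rangle\le C+\frac C{Jb^2}.
$$

The mean-value inequality then gives $\delta\le C\overline\delta+Cb^2+C/J$ on the ball of radius $b/2$. As $N\to\infty$ at fixed $J$, $f(N\,\cdot)\to1$ in mean square, so (B4) gives $\overline\delta\le C/J+o(1)$. Therefore, uniformly for bounded $\mathbf s$,

$$
\|\psi(\mathbf x,\mathbf x-\mathbf s/N)-f(\mathbf s)\Theta\|^2\le C/J+o(1). \tag{B5}
$$

By (B4), $\|\Theta\|^2=\overline{\rho^{(2)}}+O(1/J)$. For each of the finitely many radii, $\overline{\rho^{(2)}}$ tends to $\int\overline{\rho_\alpha\otimes\rho_\beta}\,d\mathbb P$. Now let $J\to\infty$, using Lebesgue's differentiation theorem and $\rho_\alpha\le C$. We obtain

$$
\lim_{N\to\infty}\rho^{(2)}(\mathbf x,\mathbf x-\mathbf s/N)=f_{\alpha\beta}(\mathbf s)^2\varrho_{\alpha\beta}(\mathbf x)\qquad\text{for almost every }\mathbf x. \tag{B6}
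$$

By (B2), this limit may be integrated over bounded $\mathbf s$ against any polynomially bounded function of $\mathbf x$.

**Step 4: lower bounds.** Let $\mathbf k(\mathbf x)$ be a smooth real vector field that is polynomially bounded together with its derivatives. Let $I$ be either one boson of species $\alpha$ or the whole species, and put $D=\sum_{i\in I}\mathbf k(\mathbf x_i)\cdot\nabla_i$. For a real function $F$, integration by parts gives

$$
\|D\Psi\|^2\ge2\langle D\Psi,F\Psi\rangle-\|F\Psi\|^2=-\Big\langle\sum_{i\in I}\nabla_i\cdot\big(\mathbf k(\mathbf x_i)F\big)\Big\rangle-\langle F^2\rangle .
$$

We choose

$$
F=\sum_{i\in I,\,j\notin I}F_{ij},\qquad F_{ij}=N\,\mathbf k(\mathbf x_i)\cdot(\nabla u_\beta)\big(N(\mathbf x_i-\mathbf x_j)\big)\quad(j\in\beta),
$$

with $u_\beta$ radial, smooth and compactly supported.

By (B2) for three and four particles, two distinct pairs give $\langle F_{ij}F_{i'j'}\rangle=O(N^2N^{-6})$. These terms sum to $O(N^{-2})$ for one boson and to $O(1)$ for the species. Derivatives falling on $\mathbf k$ give $O(N^{-2})$ per pair. By (B6), the remaining contribution of each pair, multiplied by $N$, tends to

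$$
\int d\mathbf x\,\varrho_{\alpha\beta}\int d\mathbf s\,f^2\big[-(\mathbf k\cdot\nabla_{\mathbf s})^2u_\beta-(\mathbf k\cdot\nabla_{\mathbf s}u_\beta)^2\big]
=\frac13\Big[\tau_{\alpha\beta}-\int f^2|\nabla(u_\beta-\ln f)|^2\Big]\int\mathbf k^2\varrho_{\alpha\beta}.
$$

Taking for $u_\beta$ a smooth cutoff of $\ln f$ at a large radius makes the subtracted integral arbitrarily small. For the whole species, therefore,

$$
\liminf\frac{\|D\Psi\|^2}N\ge\frac13\sum_{\beta\ne\alpha}n_\alpha n_\beta\tau_{\alpha\beta}\int\mathbf k^2\varrho_{\alpha\beta}. \tag{B7a}
$$

For one boson there is an additional term. Here $F$ is supported on the set $\mathcal C$ where this boson is within $C/N$ of another, so the argument bounds $\|1_{\mathcal C}D\Psi\|^2$ alone. At fixed positions of the other bosons, $\mathcal C$ has volume $O(N^{-2})$. If $Q$ projects the boson onto finitely many Hermite functions, it follows that $\|Q1_{\mathcal C}\|\to0$.

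We may assume that $\|D\Psi\|$ stays bounded. Then $\|(1-1_{\mathcal C})D\Psi\|\ge\|QD\Psi\|-o(1)$. The one-particle operator $QD$ is bounded, so Step 2 gives the limit of the right-hand side. Letting $Q\uparrow1$ and adding the two regions, we find

$$
\liminf\|D\Psi\|^2\ge\int\|\mathbf k\cdot\nabla\phi_\alpha\|^2d\mathbb P+\frac13\sum_\beta n_\beta\tau_{\alpha\beta}\int\mathbf k^2\varrho_{\alpha\beta}. \tag{B7b}
$$

**Step 5: the energy.** Use (B7b) with the three constant unit fields for the kinetic energy, (B2) for the trap energy, and (B6) for the interaction energy. By (12) the terms combine to

$$
\liminf E/N\ge\int\mathcal E[\phi]\,d\mathbb P .
$$

For the upper bound, take a product of smooth, compactly supported orbitals and multiply it by the Jastrow factor $\prod_{i<j}\tilde f_{ij}(N(\mathbf x_i-\mathbf x_j))$. Here $0\le\tilde f_{\alpha\beta}\le1$ is radial and smooth, and equals one outside a fixed ball. The squared norm of this state is $1-O(1/N)$. In each term of the energy, bound by one the Jastrow factors of all pairs not involved. The mixed gradient terms are $O(1/N)$ per particle.

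Thus $\limsup E/N$ is at most $\mathcal E$ with $g_{\alpha\beta}$ replaced by $\int\big(|\nabla\tilde f|^2/2m_{\alpha\beta}+v_{\alpha\beta}\tilde f^2\big)$. Letting $\tilde f$ approach $f$ and optimizing the orbitals proves (13).

It follows that $\mathbb P$ is supported on minimizers of $\mathcal E$. It also follows that the kinetic-energy bound is saturated: for $i\in\alpha$,

$$
\lim\|\nabla_i\Psi\|^2=\int\nu\,d\mathbf x,\qquad \nu(\mathbf x)=\int|\nabla\phi_\alpha(\mathbf x)|^2d\mathbb P+\sum_\beta n_\beta\tau_{\alpha\beta}\varrho_{\alpha\beta}(\mathbf x). \tag{B8}
$$

**Step 6: the variances.** For (14) and (15) we start from a subsequence realizing the lower limit.

To prove (14), take $\mathbf k=\mathbf e_z$ in Step 4 and replace $F$ by $F-tZ$, where

$$
Z=\sum_{i\in\alpha}z_i,\qquad t=\frac1{2N_\alpha\Delta^2_{X_\alpha}} .
$$

This adds $1/(4\Delta^2_{X_\alpha})+2t\langle FZ\rangle$ to the lower bound. By (3), $\Delta^2_{X_\alpha}\ge1/(2M\omega)$, so $t\le C$. Further,

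$$
\frac{\langle FZ\rangle}N=\sum_{\beta\ne\alpha}n_\alpha n_\beta\int d\mathbf x\,d\mathbf s\;\partial_zu_\beta(\mathbf s)\,\Big\langle\psi,\frac ZN\psi\Big\rangle,\qquad\psi=\psi(\mathbf x,\mathbf x-\mathbf s/N).
$$

By (B2), the integrand has an integrable majorant, and $\|Z\psi\|/N$ and $\|Z\Theta\|/N$ are bounded at fixed $\mathbf x$. By (B5), replacing $\psi$ with $f(\mathbf s)\Theta$ costs $O(J^{-1/2})+o(1)$. After this replacement the $\mathbf s$-integral vanishes, because $f^2\partial_zu_\beta$ is odd. Hence $\langle FZ\rangle=o(N)$, and

$$
\Delta^2_{P_\alpha}\ge\frac1{4\Delta^2_{X_\alpha}}+\frac N3\sum_{\beta\neq\alpha}n_\alpha n_\beta\tau_{\alpha\beta}\int\varrho_{\alpha\beta}-o(N).
$$

If the sum is positive, multiplying by $\Delta^2_{X_\alpha}\ge1/(2M\omega)$ proves (14). Otherwise (14) is Heisenberg's inequality.

To prove (15), apply (B7a) to the three fields $\mathbf k=\mathbf e_j\times\mathbf x$. The three variances are equal, and the average of $\mathbf k^2$ is $\frac23\mathbf x^2$. Since $\mathbb P$ is supported on minimizers, (15) follows.

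To prove (16), tag one boson and put $\nu_N(\mathbf x)=\|\nabla_{\mathbf x}\psi(\mathbf x)\|^2$. With $\mathbf k=\theta\,\mathbf e_j$, (B7b) gives $\liminf\int\theta^2\nu_N\ge\int\theta^2\nu$ for smooth weights $\theta$. The total integrals converge by (B8), so $\nu_N\to\nu$ weakly as measures. Integrating (B3) against $|\mathbf x|^4$ and using (B2) gives $\int|\mathbf x|^4\nu_N\le C$. Therefore $\int\mathbf x^2\nu_N\to\int\mathbf x^2\nu$.

Now use the identity

$$
\mathbf x^2|\nabla\Psi|^2=\sum_{j=1}^3|(\mathbf e_j\times\mathbf x)\cdot\nabla\Psi|^2+|\mathbf x\cdot\nabla\Psi|^2 .
$$

The lower bounds (B7b) for these four fields add up to exactly $\int\mathbf x^2\nu$, so each of them is attained in the limit. A unique minimizer is radial, so $(\mathbf e_j\times\mathbf x)\cdot\nabla\phi_\alpha=0$, and (16) follows.
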